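\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Frqf}{\mathrm{Fr}^{\mathrm{qf}}}
\newcommand{\bFr}{\mathcal Fr}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Mfr}{\mathrm M_{\mathrm{fr}}}
\newcommand{\bMfr}{\mathcal M_{\mathrm{fr}}}
\newcommand{\MP}{\mathrm M_{\PP^1}}
\newcommand{\MG}{\mathrm M^{\Gm}_{\mathrm{fr}}}
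\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Framed motives of arbitrary motivic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Framed correspondences give explicit resolutions, motivically fibrant in positive degrees, for the suspension spectra of smooth schemes (Garkusha and Panin) and of smooth open pairs (Druzhinin, Tsybyshev). We extend these resolutions to every pointed simplicial Nisnevich sheaf over a perfect field, with no cofibrant replacement. The main step is a general Cone Theorem: over any noetherian base of finite dimension, framed correspondences of each level preserve motivic equivalences.

We also prove that the resolution is fibrant in degree zero exactly when the sheaf is not a disjoint union. So no group completion is needed for $\Gm$, or for any pointed connected smooth variety. Finally, we show that the description of framed correspondences by an internal Hom, which is valid for open pairs, gives a wrong answer for the pointed projective line.
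\end{abstract}

\maketitle

\section{Introduction}

Voevodsky proposed in \cite{V} to compute in the stable motivic homotopy category $\SH(k)$ by means of framed correspondences. The theory of framed motives of Garkusha and Panin \cite{GP1}, with \cite{GP2,AGP,GNP}, carries out this plan. For a smooth scheme $X$ over a perfect field it gives a resolution of $\Sigma^\infty_{\PP^1}X_+$ which is motivically fibrant in positive degrees. A general motivic space is treated in \cite{GP1} by first replacing it with a simplicial object built from smooth schemes.

The Cone Theorem says that for certain spaces this replacement can be omitted. Garkusha, Neshitov and Panin \cite{GNP} proved it for the relative spheres $X_+\wedge T^n$; see also \cite{BE}, and \cite{GN} for Thom spectra. Druzhinin \cite{D1} proved it, in an unstable form, for the sheaves $X/U$ with $X$ smooth affine over an infinite field and $U$ open. Tsybyshev \cite{T} proved the $S^1$-stable form for all smooth open pairs over an infinite perfect field. He also showed that the resolution is fibrant in degree zero when $U$ is dense in $X$.

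In this article we treat all spaces and all degrees. By a \emph{space} we mean a pointed simplicial Nisnevich sheaf. For a space $\cG$ we define $\Fr(\cG)=\varinjlim_n\Fr_n(\cG)$ by Voevodsky's geometric data $(Z,V,\varphi,g)$, allowing $g$ to be a section of $\cG$; see Definition~\ref{def:Fr}. For $\cG=X/U$ this is the usual sheaf of framed correspondences. Consider the $\PP^1$-spectrum, the $S^1$-spectrum and the bispectrum
\begin{gather*}
\MP(\cG)=\bigl(C^*\Fr(\cG\wedge T^i)\bigr)_{i\ge0},\qquad
\Mfr(\cG)=\bigl(C^*\Fr(\cG\wedge S^i)\bigr)_{i\ge0},\\
\MG(\cG)=\bigl(C^*\Fr(\cG\wedge\Gm^{\wedge j}\wedge S^i)\bigr)_{i,j\ge0}.
\end{gather*}
Here $C^*F=F(\Delta^\bullet\times-)$. We write $(-)_f$ for the (levelwise) injective Nisnevich local fibrant replacement. A spectrum or bispectrum is \emph{fibrant in a given degree} if its term of that degree is motivically fibrant and the adjoint structure maps out of that term are schemewise equivalences.

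Call $\cG$ \emph{indecomposable} if every pointed morphism $\cG\to S^0$ is trivial. In other words, $\cG$ is not a disjoint union of two non-empty simplicial sheaves.

\begin{theorem}\label{th:main}
Let $\cG$ be any space over a perfect field $k$.
\begin{enumerate}
\item The canonical morphism $\Sigma^\infty_{\PP^1}\cG\to\MP(\cG)_f$ is a stable motivic equivalence, and $\MP(\cG)_f$ is fibrant in positive degrees.
\item The spectrum $\Mfr(\cG)_f$ is fibrant in positive degrees. It is isomorphic to $\Omega^\infty_{\Gm}\Sigma^\infty_{\Gm}\Sigma^\infty_{S^1}\cG$ in $\SH_{S^1}(k)$.
\item The canonical morphism $\Sigma^\infty_{\Gm}\Sigma^\infty_{S^1}\cG\to\MG(\cG)_f$ is a stable motivic equivalence, and $\MG(\cG)_f$ is fibrant in all degrees $(i,j)\ne(0,0)$.
\item The resulting morphism
\[
C^*\Fr(\cG)\to\Omega^\infty_{\PP^1}\Sigma^\infty_{\PP^1}\cG
\]
is a group completion on stalks. It is a local equivalence if and only if $\cG$ is indecomposable. The same condition is necessary and sufficient for each of the three spectra to be fibrant in degree zero.
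\end{enumerate}
\end{theorem}

Parts (1)--(3) contain \cite[Theorem 1]{D1}. They apply equally to pointed schemes, closed pairs, singular schemes, quotients by group actions and Eilenberg--MacLane spaces.

For $\cG=X/U$ the condition in (4) says that $U$ is dense, as in \cite{T}. In that case $C^*\Fr(\cG)$ has connected stalks, and the proof in \cite{T} rests on this. Indecomposability is a much weaker property. For instance, (4) gives a local equivalence
\[
C^*\Fr(X,x)\simeq\Omega^\infty_{\PP^1}\Sigma^\infty_{\PP^1}(X,x)
\]
for every connected smooth $X$ with a rational point $x$. This includes $X=\Gm$, where the sheaf of components is $\mathbf K^{MW}_1$.

The passage to arbitrary spaces comes from the following result.

\begin{theorem}[Cone Theorem]\label{th:cone}
Over a noetherian base scheme of finite Krull dimension, the functors $\Fr_n$, $n\ge0$, and $\Fr$ preserve motivic equivalences of spaces. In particular, for any monomorphism of spaces $\cF\to\cG$ with simplicial cone $\cG/\!/\cF$, the morphisms
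\[
\Fr_n(\cG/\!/\cF)\to\Fr_n(\cG/\cF),\qquad \Fr(\cG/\!/\cF)\to\Fr(\cG/\cF)
\]
are motivic equivalences.
\end{theorem}

There is a second way to extend framed correspondences from open pairs to all spaces. Following \cite{GP1}, put
\begin{equation}\label{eq:big}
\bFr_n(\cG)=\underline{\mathrm{Hom}}(\PP^{\wedge n},\cG\wedge T^n),\qquad \bFr(\cG)=\varinjlim_n\bFr_n(\cG),
\end{equation}
and let $\bMfr(\cG)$ be the $S^1$-spectrum with terms $C^*\bFr(\cG\wedge S^i)$. Then $\Fr(\cG)\subset\bFr(\cG)$, with equality for $\cG=X/U$. The authors of \cite{GNP} did not expect $\bMfr$ to preserve motivic equivalences. We confirm this by an example.

\begin{theorem}\label{th:big}
Over a perfect field $k$, the spectrum $\bMfr(\PP^{\wedge1})$ has $\bMfr(T)\vee\bMfr(T)$ as a direct summand in $\SH_{S^1}(k)$, and it is not isomorphic to $\bMfr(T)$. Hence Theorems~\ref{th:main} and~\ref{th:cone} are false for $\bFr$.
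\end{theorem}

The proof of Theorem~\ref{th:cone} passes through the quasi-finite correspondences of \cite{GNP}. As in \cite{D1}, we move a correspondence by adding terms of higher order to its framing. In \cite{D1} these terms are generic functions pulled back from the target, which needs an affine target and an infinite field. We use explicit polynomials on the source, with exponents chosen as in Nagata's proof of Noether normalisation. Then the target and the base play no role. The proof of Theorem~\ref{th:main}(4) uses transfers along finite maps to an affine space. This device goes back to the injectivity theorems of Quillen and Voevodsky; here it has to work without subtraction.

\subsection{Remarks on the generality of the base field}
Perfectness of $k$ enters Theorem~\ref{th:main} only through the known results collected in Theorem~\ref{th:known}. Over imperfect fields, Garkusha \cite{G} proves strict homotopy invariance, cancellation and the Cone Theorem for relative spheres after inverting the characteristic. The preprint \cite{D2} asserts that the results of \cite{GP1} extend integrally to all fields. Granting this, our proof gives Theorem~\ref{th:main} over every field. We use neither of these two papers.

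\subsection{Notation}
The base $B$ is a noetherian scheme of finite Krull dimension, and $\Sm_B$ is the category of smooth separated $B$-schemes of finite type. Sheaves, stalks, germs and local equivalences refer to the Nisnevich topology. We use local and motivic equivalences \cite{MV} for simplicial presheaves as well as for sheaves. Both classes are closed under filtered colimits and under diagonals of bisimplicial objects. Recall that $F\to C^*F$ is a motivic equivalence, that $C^*F$ is $\A^1$-invariant, and that the two restrictions $C^*F(S\times\A^1)\to C^*F(S)$ are naturally simplicially homotopic.

We write $T^n=\A^n/(\A^n-0)$ and $\PP^{\wedge1}=(\PP^1,\infty)$. The space $\Gm^{\wedge1}$ is the simplicial cone of $\{1\}_+\to(\Gm)_+$. The coordinates of $\A^n$ are $x=(x_1,\dots,x_n)$, the parameter of a homotopy is $t$, and $Z(\varphi)$ is the zero locus of a tuple of functions $\varphi$.

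\section{Framed correspondences and motives}

In this section we define framed correspondences with values in a sheaf, check their formal properties, and state the results that we quote.

Let $\cG$ be a pointed sheaf. The \emph{support} $\supp g$ of $g\in\cG(V)$ is the complement of the largest open subset of $V$ on which $g=*$. The support of a pullback of $g$ lies in the preimage of $\supp g$. The stalk of $\cG\wedge T^n$ at a henselian local ring $(R,\mathfrak m)$ is
\begin{equation}\label{eq:germ}
(\cG\wedge T^n)(R)=\cG(R)\wedge(\mathfrak m^{\oplus n})_+.
\end{equation}
So a germ $g\wedge\varphi\ne*$ determines both $g$ and $\varphi$.

\begin{definition}\label{def:Fr}
Let $S\in\Sm_B$ and $c\in(\cG\wedge T^n)(\A^n_S)$. A \emph{presentation} $(Z,V,\varphi,g)$ of $c$ consists of a closed subset $Z\subset\A^n_S$ finite over $S$, a Nisnevich covering $e\colon V\to\A^n_S$, a morphism $\varphi\colon V\to\A^n$ and a section $g\in\cG(V)$, such that
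\[
e^*c=g\wedge\varphi,\qquad Z(\varphi)\cap\supp g\subset e^{-1}(Z).
\]
The pointed set $\Fr_n(S,\cG)$ of \emph{framed correspondences of level $n$} consists of those $c$ that have a presentation. This defines a presheaf $\Fr_n(\cG)$, functorial in $\cG$. The presheaf $\Fr(\cG)$ is the colimit along the maps $\sigma\colon c\mapsto c\wedge x_{n+1}$. To a space we apply these functors degreewise.
\end{definition}

A presented section is trivial outside $Z$. On $\A^n_S-Z$ one can therefore use the \emph{trivial chart} $g=*$, $\varphi=x$. We often omit this chart and specify only an \'etale $V$ to which all points of $Z$ lift.

Extension by the base point to $(\PP^1)^n_S$ embeds $\Fr_n(\cG)$ in the sheaf $\bFr_n(\cG)$ of \eqref{eq:big}. Let $(X,U)$ be a smooth open pair. By Voevodsky's lemma (\cite[\S3]{GP1}, \cite[Appendix A]{EHKSY}), the sections of $\bFr_n(X/U)$ are the classical framed correspondences. These are tuples in which $V$ is an \'etale neighbourhood of $Z$, $g\colon V\to X$ is a morphism, and $Z=Z(\varphi)\cap g^{-1}(X-U)$. Such a tuple is a presentation, so $\Fr_n(X/U)=\bFr_n(X/U)$. We always write elements of $\Fr_n(S,X):=\Fr_n(S,X_+)$ in this classical form.

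\begin{remark}
If $\cG$ is an \'etale sheaf, then $\supp g$ is the set of points where the germ of $g$ is non-trivial. In this case $\Fr_n(S,\cG)$ consists of all sections of $\cG\wedge T^n$ on $\A^n_S$ whose support is finite over $S$.
\end{remark}

We have $\Fr_0(\cG)=\cG$. Replacing $g$ by $g\wedge h$, for $h\in\cH(S)$, defines \emph{assembly maps}
\begin{equation}\label{eq:ass}
\Fr_n(\cG)\wedge\cH\to\Fr_n(\cG\wedge\cH).
\end{equation}
Together with $\PP^{\wedge1}\to T$ they give the structure maps and the canonical morphisms of Theorem~\ref{th:main}.

Let $\alpha=(Z',V',\varphi',g')\in\Fr_m(S',S)$. Composition with $\alpha\colon S'_+\wedge\PP^{\wedge m}\to S_+\wedge T^m$ defines a \emph{transfer}
\[
\alpha^*\colon\Fr_n(S,\cG)\to\Fr_{m+n}(S',\cG).
\]
Indeed, $\alpha^*c$ is presented by $(Z'\times_SZ,V'\times_SV,(\varphi',\varphi),g)$. Transfers are natural in $\cG$ and commute with $\sigma$. Thus $\Fr(\cG)$ and $C^*\Fr(\cG)$ are framed presheaves. They are \emph{radditive}: they take finite disjoint unions to products. A framed presheaf is \emph{stable} if $\sigma_S=(0_S,\A^1_S,x_1,\mathrm{pr})\in\Fr_1(S,S)$ acts as the identity for every $S$.

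\begin{lemma}\label{lm:compress}
Let $P'\subset P$ be simplicial sets. Suppose that every map of pairs $(K,L)\to(P,P')$, with $K$ a simplicial subset of a standard simplex, is homotopic through maps of pairs to a map into $P'$. Then $P'\to P$ is a weak equivalence.
\end{lemma}

\begin{proof}
By simplicial approximation, a map $(D^m,S^{m-1})\to(|P|,|P'|)$ is homotopic to the realisation of a simplicial map from an iterated barycentric subdivision of $(\Delta[m],\partial\Delta[m])$. Such a subdivision embeds in a standard simplex. So every such map of a disc, $m\ge 0$, deforms into $|P'|$.
\end{proof}

The next lemma is known for schemes, see \cite[\S6]{GP1} and \cite{EHKSY}. We check that the usual homotopies apply to sheaves.

\begin{lemma}\label{lm:add}
Let $\cG$ be a space.
\begin{enumerate}
\item The $\Gamma$-space $K\mapsto C^*\Fr(\cG\wedge K)$ is schemewise special.
\item The presheaf of commutative monoids $\pi_0C^*\Fr(\cG)$ and the presheaves of stable homotopy groups $\pi_j\Mfr(\cG)$ are $\A^1$-invariant stable radditive framed presheaves.
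\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\cF,\cH$ be pointed sheaves. Put
\[
P'_n=\Fr_n(\cF\vee\cH)\subset P_n=\Fr_n(\cF)\times\Fr_n(\cH).
\]
It suffices to show that $C^*$ turns the colimit of these inclusions into a schemewise equivalence. Consider the natural homotopy
\[
P_n(S)\to P_{n+1}(S\times\A^1),\qquad (a,b)\mapsto\bigl(a\wedge x_{n+1},\ b\wedge(x_{n+1}-t)\bigr).
\]
At $t=0$ it is $\sigma$. At $t=1$ it lands in $P'_{n+1}$: use a presentation of $a$ where $x_{n+1}\ne1$ and one of $b$ where $x_{n+1}\ne0$.

The homotopy also takes $P'_n$ to $P'_{n+1}$. Indeed, after refining a presentation of $(a,b)\in P'_n(S)$, we have $V=V_1\amalg V_2$, with $g$ in $\cF$ on $V_1$ and in $\cH$ on $V_2$. Take $x_{n+1}$ as the last function over $V_1$, take $x_{n+1}-t$ over $V_2$, and take $Z\times\{x_{n+1}(x_{n+1}-t)=0\}$ as the closed subset. A map from a finite simplicial pair factors through a finite level, so Lemma~\ref{lm:compress} applies.

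(2) Transfers are maps of $\Gamma$-spaces, so they induce homomorphisms. Only stability needs a proof. The maps $\sigma_S^*,\sigma\colon\Fr_n(\cG)\to\Fr_{n+1}(\cG)$ insert the new coordinate first and last respectively. They differ by conjugation with a cyclic permutation, for the action of $\mathrm{GL}_{n+1}$ on $\A^{n+1}$ and $T^{n+1}$. For even $n$ this permutation is a product of elementary matrices. Hence the two maps are $\A^1$-homotopic, naturally in $\cG$ and $S$. Now pass to the colimit over even $n$.
\end{proof}

Let $E(\cG)$ be a stable local fibrant replacement of the $S^1$-spectrum $\Mfr(\cG)$. Writing $\Omega_\cH$ for the derived internal Hom out of $\cH$, we get from \eqref{eq:ass} natural maps
\[
\delta_\cH\colon E(\cG)\to\Omega_\cH E(\cG\wedge\cH).
\]

\begin{theorem}[Garkusha--Panin, Ananyevskiy--Garkusha--Panin]\label{th:known}
Let $k$ be a perfect field and $X\in\Sm_k$.
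\begin{enumerate}
\item[(a)] If $F$ is an $\A^1$-invariant stable radditive framed presheaf of abelian groups, then all presheaves $H^i_{\mathrm{Nis}}(-,F_{\mathrm{Nis}})$ are $\A^1$-invariant.
\item[(b)] For $\cG=X_+$, the map $\delta_{\Gm^{\wedge1}}$ is a schemewise stable equivalence.
\item[(c)] The morphisms $\Sigma^\infty_{\PP^1}X_+\to\MP(X_+)$ and $\Sigma^\infty_{\Gm}\Sigma^\infty_{S^1}X_+\to\MG(X_+)$ are stable motivic equivalences.
\end{enumerate}
\end{theorem}

These are \cite[Theorem 1.1]{GP2}, \cite[Theorem A]{AGP} and \cite[Theorems 4.1 and 11.1]{GP1}. Characteristic $2$ is covered by \cite{DP}, and finite fields by \cite{DK,EHKSY}.

\section{Quasi-finite framed correspondences}

Here we compute the stalks of the quasi-finite part of $\Fr_n(\cG)$ in terms of the stalks of $\cG$. This extends the local computations of \cite{GNP,D1}.

\begin{definition}
A presentation is \emph{quasi-finite} if $Z(\varphi)$ is quasi-finite over $S$. The sections that have such a presentation form a subpresheaf $\Frqf_n(\cG)\subset\Fr_n(\cG)$, functorial in $\cG$.
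\end{definition}

The trivial chart is quasi-finite, and $\Frqf_n(X_+)=\Fr_n(X_+)$ for $X\in\Sm_B$.

Fix $s\in S$, with henselisation $S^h$. For a closed point $z$ of the fibre $\A^n_s$, let $V_z$ be the henselisation of $\A^n_S$ at $z$. Let $\Phi_z$ be the set of those $\varphi\in\cO(V_z)^n$ whose zero locus in $V_z\times_Ss$ is $\{z\}$.

\begin{proposition}\label{pr:stalk}
For a pointed sheaf $\cG$, taking germs gives a natural bijection
\[
\Frqf_n(S^h,\cG)\cong\sideset{}{'}\prod_{z}\ \cG(V_z)\wedge(\Phi_z)_+,
\]
where $\prod'$ consists of the families with finitely many non-trivial entries. Every element of this set has the form $\alpha^*g$, for some $W\in\Sm_B$, $g\in\cG(W)$ and $\alpha\in\Fr_n(S^h,W)$.
\end{proposition}

\begin{proof}
The map is well defined by \eqref{eq:germ}. We may replace $S$ by any Nisnevich neighbourhood of $s$.

Suppose $c$ and $c'$ have the same image. Both are trivial outside some closed $Z$ finite over $S$. They agree on an \'etale $W\to\A^n_S$ to which the finitely many points of $Z_s$ lift. The scheme $Z\times_SS^h$ is a disjoint union of henselian local schemes with these closed points, so it lifts to $W$. After shrinking $S$, the scheme $Z$ itself lifts to $W$. Then $W$ and $\A^n_S-Z$ form a Nisnevich covering on which $c=c'$. This proves injectivity.

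Now take finitely many germs $(g_z,\varphi_z)$. They extend to a pair $(g,\varphi)$ on an affine \'etale $e\colon W\to\A^n_S$ with chosen lifts $w_z$ of the points $z$. The quasi-finite locus is open. So after shrinking $W$, the scheme $Z(\varphi)$ is quasi-finite over $S$ and its fibre over $s$ consists of the points $w_z$.

Over $S^h$ we then have $Z(\varphi)=Z\amalg Z'$, where $Z$ is finite and $Z'$ has empty closed fibre. The map $Z\to\A^n_{S^h}$ is a closed immersion on the closed fibre, hence a closed immersion by Nakayama's lemma. Since $e$ is \'etale and separated, $Z$ is open and closed in $e^{-1}(e(Z))$. Remove $Z'$ and $e^{-1}(e(Z))-Z$ from $W\times_SS^h$. What remains is an \'etale neighbourhood of $Z$ on which $Z(\varphi)=Z$. With its projection to $W$ it defines $\alpha\in\Fr_n(S^h,W)$, and $\alpha^*g$ has the prescribed germs.
\end{proof}

\begin{corollary}\label{cor:local}
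The functor $\Frqf_n$ preserves local equivalences of spaces. It commutes with filtered colimits up to local equivalence.
\end{corollary}

\begin{proof}
The restricted product is a filtered colimit of finite products. So it preserves weak equivalences and filtered colimits, and the same is true of $-\wedge(\Phi_z)_+$.
\end{proof}

\section{Moving lemma}

The aim of this section is the following proposition. The base $B$ is arbitrary.

\begin{proposition}\label{pr:move}
For every space $\cG$, every $n\ge0$ and every affine $S\in\Sm_B$, the inclusion $C^*\Frqf_n(\cG)(S)\to C^*\Fr_n(\cG)(S)$ is a weak equivalence. In particular, $\Frqf_n(\cG)\to\Fr_n(\cG)$ is a motivic equivalence.
\end{proposition}

It is enough to argue in each simplicial degree of $\cG$, so let $\cG$ be a pointed sheaf. After refining the covering, we may assume that $V$ is affine in every presentation.

\begin{definition}
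Let $(Z,V,\varphi,g)$ be a presentation. Let $Y$ be $\supp g$ with its reduced structure, and let $J\subset\cO(Y)$ be the ideal generated by $\varphi_1,\dots,\varphi_n$. A tuple $\psi\in\cO(\A^n_S)^n$ is \emph{admissible} for the presentation if it vanishes at the points of $Z$ and $\psi_j|_Y\in J^2$ for all $j$.
\end{definition}

\begin{lemma}\label{lm:perturb}
Let $S$ be affine, and let $\psi$ be admissible for a presentation $(Z,V,\varphi,g)$ of $c\in\Fr_n(S,\cG)$. Then for some open $V^\psi\subset V\times\A^1$ the tuple
\[
(Z\times\A^1,\ V^\psi,\ \varphi+t\psi,\ g)
\]
presents a correspondence $c^\psi\in\Fr_n(S\times\A^1,\cG)$, equal to $c$ at $t=0$. This correspondence depends only on $c$ and $\psi$. Its formation commutes with pullback along morphisms of affine schemes in $\Sm_B$.
\end{lemma}

\begin{proof}
On $Y$ we have $\psi=A\varphi$ for a matrix $A$ with entries in $J$. Thus $\varphi+t\psi=(1+tA)\varphi$ on $Y\times\A^1$. Let $V^\psi$ be the complement in $V\times\A^1$ of the closed set
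\[
\{\varphi+t\psi=0,\ \det(1+tA)=0\}\subset Y\times\A^1.
\]
It has two properties.
\begin{enumerate}
\item[(i)] On $V^\psi\cap(Y\times\A^1)$ the tuples $\varphi$ and $\varphi+t\psi$ have the same zeros.
\item[(ii)] $V^\psi$ contains $e^{-1}(Z)\times\A^1$.
\end{enumerate}
The first is clear. For the second, a removed point over $Z$ would have $\psi=0$, hence $\varphi=0$, hence $A=0$, which is impossible.

By (ii), $V^\psi$ and the complement of $Z\times\A^1$ form a Nisnevich covering of $\A^n_{S\times\A^1}$. Take the section $g\wedge(\varphi+t\psi)$ on the first member and $*$ on the second. Let $\tilde c$ be the pullback of $c$ to $\A^n_{S\times\A^1}$, and let $w$ be a point of any scheme \'etale over one of the two members. We claim that the germ of our section at $w$ is
\begin{equation}\label{eq:rule}
\begin{cases}
* & \text{if }\tilde c_w=*,\\
g'\wedge(\varphi'+t\psi) & \text{if }\tilde c_w=g'\wedge\varphi'\ne*.
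\end{cases}
\end{equation}
This is clear on the second member. On $V^\psi$ the second case follows from \eqref{eq:germ}. In the first case, either $g_w=*$, or $w$ lies over $Y$ and $\varphi(w)\ne0$. In the latter event $(\varphi+t\psi)(w)\ne0$ by (i). So the claim holds.

Formula \eqref{eq:rule} involves only $c$ and $\psi$. Hence our sections agree on all overlaps of the covering, and they glue to a section $c^\psi$ that does not depend on the presentation. The support condition follows from (i). Properties (i) and (ii) survive pullback, so the pullback of $c^\psi$ again satisfies \eqref{eq:rule}. This gives the last assertion.
\end{proof}

\begin{lemma}\label{lm:nagata}
Let $W\to S'$ be a morphism of finite type between noetherian affine schemes. Let $p=(p_1,\dots,p_n)\colon W\to\A^n_{S'}$ be a quasi-finite $S'$-morphism, and let $f\in\cO(W)$. Put
\[
h_N=p_1^{N}+p_2^{N^2}+\dots+p_n^{N^n}.
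\]
For all large $N$, the function $f+h_N$ is non-constant on each positive-dimensional irreducible component of each geometric fibre of $W\to S'$.
\end{lemma}

\begin{proof}
Embed $W$ as a closed subscheme of an affine space over $S'$, with $p_1,\dots,p_n,f$ among the coordinates. It is given by finitely many equations. By B\'ezout's theorem there is a number $D$ that bounds the degrees of all irreducible components of all geometric fibres. Cutting by hyperplanes, we find in each positive-dimensional component an irreducible curve $C$ of degree at most $D$. On the smooth projective model of $C$, the poles of a coordinate function have order at most $D$.

Since $p$ is quasi-finite, some $p_i$ is non-constant on $C$. Take the largest such $i$, and take a pole of $p_i$. There $p_i^{N^i}$ has a pole of order at least $N^i$. Every other summand of $f+h_N$ has pole order at most $DN^{i-1}$. So for $N>D$ the sum has a pole.
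\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:move}]
We verify the hypothesis of Lemma~\ref{lm:compress}. Let $L\subset K\subset\Delta[r]$. A non-degenerate simplex $\tau$ of $K$ corresponds to a face $S_\tau\subset\Delta^r\times S$. A map of pairs
\[
(K,L)\to\bigl(C^*\Fr_n(\cG)(S),\,C^*\Frqf_n(\cG)(S)\bigr)
\]
is a family $c_\tau\in\Fr_n(S_\tau,\cG)$, compatible with restriction to faces, with $c_\tau\in\Frqf_n(S_\tau,\cG)$ for $\tau\in L$. Choose presentations $(Z_\tau,V_\tau,\varphi_\tau,g_\tau)$, quasi-finite for $\tau\in L$. They need not be compatible with each other.

The union of the $Z_\tau$ is finite over the affine scheme $\Delta^r\times S$. So for each $i$ there is a monic polynomial $p_i\in\cO(\Delta^r\times S)[x_i]$ of positive degree that vanishes on every $Z_\tau$. The tuple $p=(p_1,\dots,p_n)$ is a finite endomorphism of $\A^n_{\Delta^r\times S}$. We take
\[
\psi=(h_{N_1},\dots,h_{N_n}),
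\]
with $h_N$ as in Lemma~\ref{lm:nagata}. Each $p_i$ vanishes on $Z(\varphi_\tau)\cap\supp g_\tau$, so it lies in the radical of the corresponding ideal $J$. Hence $\psi$ is admissible for all the chosen presentations once all $N_j$ are large.

We choose such $N_1,\dots,N_n$ in turn. We require that, for every $\tau$, the fibres of
\[
W_{\tau,j}=Z(\varphi_{\tau,1}+t\psi_1,\dots,\varphi_{\tau,j}+t\psi_j)\subset V_\tau\times\Gm
\]
over $S_\tau\times\Gm$ have dimension at most $n-j$. This holds for $j=0$. To pass from $j-1$ to $j$, apply Lemma~\ref{lm:nagata} to $W_{\tau,j-1}$ and $f=t^{-1}\varphi_{\tau,j}$, for each of the finitely many $\tau$. In the end $Z(\varphi_\tau+t\psi)$ has finite fibres over all points with $t\ne0$. If $\tau\in L$, it has finite fibres over $t=0$ as well.

By Lemma~\ref{lm:perturb}, the correspondences $c_\tau^\psi$ are compatible with restriction to faces. They define a map of pairs
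\[
(K,L)\to\bigl(C^*\Fr_n(\cG)(S\times\A^1),\,C^*\Frqf_n(\cG)(S\times\A^1)\bigr).
\]
Its restriction to $t=0$ is the given map. Its restriction to $t=1$ takes all of $K$ into $C^*\Frqf_n(\cG)(S)$. The two restrictions are homotopic as maps of pairs, as required.
\end{proof}

\section{Indecomposable spaces}

In this section the base is an arbitrary field $k$. Fix a space $\cG$ and put $M=\pi_0C^*\Fr(\cG)$. We prove the following.

\begin{proposition}\label{pr:group}
The sheaf of monoids $M_{\mathrm{Nis}}$ is a sheaf of groups if and only if $\cG$ is indecomposable.
\end{proposition}

We use Lemma~\ref{lm:add}(2) throughout. Suppose the support of $\alpha\in\Fr_n(S,X)$ is a disjoint union of two closed parts, and let $\alpha_1,\alpha_2$ be the corresponding correspondences. Then
\begin{equation}\label{eq:sum}
\alpha^*m=\alpha_1^*m+\alpha_2^*m\qquad\text{for }m\in M(X).
\end{equation}
Indeed, $\alpha$ factors through $X\amalg X$, and $(m,m)=(m,0)+(0,m)$ in $M(X\amalg X)$. Note also that a summand of an invertible element of a commutative monoid is invertible.

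Call $m\in M(X)$ \emph{locally invertible} if it is invertible on a Nisnevich covering of $X$. A \emph{separable point} is a closed point whose residue field is separable over $k$. Such points are objects of $\Sm_k$, and they are dense in every smooth scheme. A point $y\in X$ is \emph{good} for $m$ if it is separable and $m|_y$ is invertible.

\begin{lemma}\label{lm:inv}
Let $m\in M(X)$ and $\alpha=(Z,V,\varphi,g)\in\Fr_n(S,X)$.
\begin{enumerate}
\item If $m$ is locally invertible, then so is $\alpha^*m$.
\item Let $S=\Spec k$. If every $z\in Z$ is separable and $g(z)$ is good, then $\alpha^*m$ is invertible.
\item Suppose an open and closed subscheme of the scheme $Z(\varphi)$ maps isomorphically to $S$. Let $f\colon S\to X$ be the restriction of $g$ to it. If $\alpha^*m$ is invertible, then so is $f^*m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a Nisnevich covering $X'\to X$, the map $\Fr_n(X'_+)\to\Fr_n(X_+)$ is surjective on stalks by Proposition~\ref{pr:stalk}.

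For the other two parts we use the standard scaling homotopies.

(2) By \eqref{eq:sum} we may assume $Z=\{z\}$. The map $\A^n_z\to\A^n_k$ is \'etale, and $z$ lifts to a rational point of $\A^n_z$. Take affine coordinates $u$ centred at this point. After shrinking, $V$ is an \'etale neighbourhood of the origin in $\A^n_z$. Then $\varphi(u)$ and $g(tu)$ are both defined on an \'etale neighbourhood of $0\times\A^1$. They give a homotopy from $\alpha$ to a correspondence that factors through $g|_z\colon z\to X$.

(3) By \eqref{eq:sum} we may assume that $Z(\varphi)\cong S$. After a homotopy by translations, $Z(\varphi)$ is the zero section. Let $A\in\mathrm{GL}_n(S)$ be the differential of $\varphi$ along it. The pair $(\varphi(tx)/t,\ g(tx))$ is regular on the pullback of $V$ under $(x,t)\mapsto tx$. It gives a homotopy from $\alpha$ to $f\circ\langle A\rangle$, where $\langle A\rangle=(0_S,\A^n_S,Ax,\mathrm{pr})$. By Whitehead's lemma $A^{-1}\oplus A$ is a product of elementary matrices. So $\langle A\rangle\circ\langle A^{-1}\rangle$ is homotopic to $\sigma_S^{2n}$, and $f^*m=\langle A^{-1}\rangle^*\alpha^*m$.
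\end{proof}

\begin{lemma}\label{lm:finite}
Let $X\in\Sm_k$ be affine of pure dimension $d$, with trivial tangent bundle, and let $m\in M(X)$. Let $\pi\colon X\to\A^d$ be finite. Suppose that for some $a\in\A^d(k)$ all points of $\pi^{-1}(a)$ are good. Then $m$ is invertible on the open set $X^\circ$ where $\pi$ is \'etale.
\end{lemma}

\begin{proof}
The normal bundle of a closed embedding $X\subset\A^N$ is stably trivial. After enlarging $N$ it is trivial. Lift a basis of it to maps $\nu_i\colon X\to\A^N$. The map
\[
X\times\A^{N-d}\to\A^N,\qquad (y,v)\mapsto y+\textstyle\sum v_i\nu_i(y),
\]
is \'etale along $X\times0$. So some open $V\supset X\times0$ is an \'etale neighbourhood of $X$ in $\A^N$. Writing $b$ for the coordinates of $\A^d$, we get a correspondence
\[
\gamma=\bigl(\text{graph of }\pi,\ V\times\A^d,\ (v,\pi(y)-b),\ y\bigr)\in\Fr_N(\A^d,X).
\]
The zero scheme of its framing is $X$, viewed over $\A^d$ through $\pi$.

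By Lemma~\ref{lm:inv}(2), $a^*\gamma^*m$ is invertible. By $\A^1$-invariance so is $\gamma^*m$, and hence so is $(\gamma\circ\pi|_{X^\circ})^*m$. The zero scheme of the framing of $\gamma\circ\pi|_{X^\circ}$ is $X^\circ\times_{\A^d}X$. It contains the diagonal copy of $X^\circ$ as an open and closed subscheme. Now apply Lemma~\ref{lm:inv}(3).
\end{proof}

\begin{lemma}\label{lm:spread}
Let $f\colon X'\to X$ be a morphism of non-empty connected schemes in $\Sm_k$, and let $m\in M(X)$. Then $m$ is locally invertible if and only if $f^*m$ is.
\end{lemma}

\begin{proof}
\emph{Step 1. For any morphism $f$ in $\Sm_k$, a separable point $y'$ is good for $f^*m$ if and only if $f(y')$ is good for $m$.}

We may assume $X=\Spec F$ and $X'=\Spec F'$, where $F'=F[x]/(P)$ and $P$ is monic and separable of degree $r$. One implication is trivial. Suppose $f^*m$ is invertible. The correspondence $\alpha=(Z(P),\A^1_F,P,\mathrm{pr})\in\Fr_1(X,X)$ factors through $f$, because an open subset of $\A^1_{F'}$ is an \'etale neighbourhood of $Z(P)$. So $\alpha^*m$ is invertible. The monic polynomials $(1-t)P+tx^{r-1}(x-1)$ give a homotopy from $\alpha$ to a correspondence whose framing has a simple zero at $x=1$. By Lemma~\ref{lm:inv}(3), $m$ is invertible.

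\emph{Step 2. If one point $y_0$ of a connected smooth curve $X$ is good, then every separable point $y$ of $X$ is good.}

Let $y\ne y_0$. Shrink $X$ around $\{y_0,y\}$ so that it is affine with trivial tangent bundle. Let $\bar X$ be its regular projective model. The curve $\bar X-y_0$ is affine. By the Chinese remainder theorem there is $u\in\cO(\bar X-y_0)$ that vanishes at the points of $\bar X-X$ and satisfies $u(y)\ne0$, $du(y)\ne0$. Then $\pi=1/u\colon\bar X\to\PP^1$ is finite and \'etale at $y$, and $\pi^{-1}(0)=\{y_0\}$. Moreover $y\in\pi^{-1}(\A^1)\subset X$. Apply Lemma~\ref{lm:finite} to $\pi^{-1}(\A^1)\to\A^1$.

\emph{Step 3. The same holds for a connected smooth affine $X$ of any dimension $d$.}

We may assume $d\ge2$ and $y\ne y_0$. We join the two points by a curve, as in \cite[\S6]{Mu}. Over the separable closure of $k$, take a connected component of $X$ and rational points on it above $y_0$ and $y$. Blow them up and embed the result in a projective space. The two exceptional divisors are smooth and projective of dimension $d-1$. By Bertini's theorem, a general linear section of codimension $d-1$ is a smooth connected curve meeting both of them transversally. It is defined over a finite separable extension of $k$. So we get a connected curve $C\in\Sm_k$ and a map $C\to X$, with separable points of $C$ above $y_0$ and $y$. Now use Steps 1 and 2.

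\emph{Step 4. If a connected $X\in\Sm_k$ has a good point, then $m$ is locally invertible.}

Any two non-empty affine open subsets of $X$ share a separable point. So by Step 3 all separable points of $X$ are good. Let $y$ be any closed point. We show that $m$ is invertible on a Zariski neighbourhood of $y$. We may assume that $X$ is affine of dimension $d\ge1$, with trivial tangent bundle.

Choose a finite map $q\colon X\to\A^d$. Composing each $q_i$ with the minimal polynomial of $q_i(y)$, we arrange that $q(y)=0$. Choose $u_1,\dots,u_d\in\cO(X)$ whose differentials form a basis at $y$. Each $u_i$ satisfies a monic equation whose coefficients are polynomials in $q$, of degree at most $D$ say. For $N>\max(D,1)$ put
\[
\pi=(u_1+q_1^N,\dots,u_d+q_d^N)\colon X\to\A^d.
\]
This map is \'etale at $y$.

We check that $\pi$ is proper, hence finite, by the valuative criterion. Take a point of $X$ with values in a valued field, the valuation being trivial on $k$, and write $|q|=\max_i|q_i|$. If $|q|>1$, then $|u_i|\le|q|^D$, and so $|\pi|=|q|^N>1$. Thus $|\pi|\le1$ implies $|q|\le1$. In that case the point extends to the valuation ring, since $q$ is finite.

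If $k$ is perfect, put $a=0$. Otherwise $k$ is infinite, and we take $a\in\A^d(k)$ outside $\pi(X-X^\circ)$, which has dimension less than $d$. In both cases all points of $\pi^{-1}(a)$ are separable, hence good. Lemma~\ref{lm:finite} completes the step.

Finally, if $f^*m$ is locally invertible, then every separable point of $X'$ is good. By Steps 1 and 4, $m$ is locally invertible. The converse is clear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:group}]
Let $X$ be connected and let $g$ be a simplex of $\cG(X)=\Fr_0(X,\cG)$. All vertices of $g$ have the same class $[g]\in M(X)$. Let $\chi(g)\in S^0$ be the base point if $[g]$ is locally invertible, and the other point if it is not. By Lemma~\ref{lm:spread} this defines a pointed morphism $\chi\colon\cG\to S^0$.

If $\cG$ is indecomposable, then $\chi$ is trivial, so every $[g]$ is locally invertible. By Propositions~\ref{pr:move} and~\ref{pr:stalk}, every germ of $M$ has the form $\alpha^*[g]$. It is invertible by Lemma~\ref{lm:inv}(1).

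Conversely, let $\chi'\colon\cG\to S^0$ be a non-trivial pointed morphism. For a correspondence in $\Fr_n(S,\Spec k)$, the scheme $Z(\varphi)$ is finite and flat over $S$. Its degree is unchanged by $\sigma$ and by homotopies, and it is additive over disjoint unions. So $\chi'$ induces a homomorphism from $M_{\mathrm{Nis}}$ to the constant sheaf $\mathbb N$. If $\chi'(g)\ne*$, then $[g]$ maps to $1$ and is not invertible.
\end{proof}

\section{Proof of the results}

We first prove the Cone Theorem over $B$, and then deduce the resolutions over a perfect field.

\begin{proof}[Proof of Theorem~\ref{th:cone}]
By Corollary~\ref{cor:local} and Proposition~\ref{pr:move}, the functor $\Fr_n$ takes local equivalences to motivic equivalences. For the same reason it commutes with filtered colimits up to motivic equivalence.

The assembly map \eqref{eq:ass} for $\cH=\A^1_+$ shows that $\Fr_n$ preserves pointed $\A^1$-homotopies. In simplicial degree $q$, the map $\cG\to C^*\cG$ is the pointed $\A^1$-homotopy equivalence $\cG_q\to\cG_q(\Delta^q\times-)$. Hence $\Fr_n(\cG)\to\Fr_n(C^*\cG)$ is a motivic equivalence.

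Let $L\cG$ be the colimit of the functorial sequence
\[
\cG\to C^*\cG\to(C^*\cG)_f\to C^*\bigl((C^*\cG)_f\bigr)\to\cdots.
\]
By the above, $\Fr_n(\cG)\to\Fr_n(L\cG)$ is a motivic equivalence. The space $L\cG$ is $\A^1$-invariant and takes Nisnevich squares to homotopy cartesian squares, because each property holds on a cofinal subsequence. So $L\cG$ is motivically local \cite[\S3]{MV}. A motivic equivalence $\cG\to\cH$ therefore induces a local equivalence $L\cG\to L\cH$. Then $\Fr_n(L\cG)\to\Fr_n(L\cH)$ is a motivic equivalence, and hence so is $\Fr_n(\cG)\to\Fr_n(\cH)$.

The case of $\Fr$ follows by passing to the colimit. The last assertion holds because $\cG/\!/\cF\to\cG/\cF$ is a local equivalence.
\end{proof}

For the rest of the section the base is a perfect field $k$.

\begin{proposition}\label{pr:stable}
For every space $\cG$ the spectrum $E(\cG)$ is $\A^1$-local, and $E$ takes motivic equivalences to schemewise stable equivalences. Theorem~\ref{th:known}(c) holds with $\cG$ in place of $X_+$. The map $\delta_\cH$ is an equivalence for $\cH=S^1$, $\Gm^{\wedge1}$ and $T$.
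\end{proposition}

\begin{proof}
By Lemma~\ref{lm:add}(2) and Theorem~\ref{th:known}(a), the homotopy sheaves of $E(\cG)$ have $\A^1$-invariant cohomology. Smooth schemes have finite Nisnevich cohomological dimension, so the descent spectral sequence shows that $E(\cG)$ is $\A^1$-local. The assertion about motivic equivalences now follows from Theorem~\ref{th:cone}.

Consider the class of spaces $\cG$ for which the three maps in Theorem~\ref{th:known}(b),(c) are equivalences. It contains every $X_+$. It is closed under motivic equivalences, by Theorem~\ref{th:cone}. The functor $\Fr$ is defined degreewise, and it commutes with filtered colimits up to motivic equivalence. The functor $\Omega_{\Gm^{\wedge1}}$ commutes with homotopy colimits of motivic $S^1$-spectra, since $\Gm^{\wedge1}$ is compact. Hence the class is closed under filtered colimits, and it contains $\cG$ whenever it contains all the sheaves $\cG_q$.

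Every space is locally equivalent to one whose terms are wedges of sheaves $X_+$. Such a wedge is the filtered colimit of its finite subwedges, which are again of the form $X_+$. So the class contains all spaces.

The map $\delta_{S^1}$ is an equivalence because $\Mfr(\cG)$ is the spectrum of a $\Gamma$-space \cite[Lemma 4.1]{BF}. By composition, $\delta_{S^1\wedge\Gm^{\wedge1}}$ is an equivalence. Let $\cH\to\cH'$ be a motivic equivalence. The targets of $\delta_\cH$ and $\delta_{\cH'}$ both map by equivalences to $\Omega_\cH E(\cG\wedge\cH')$, and the two composites agree. So $\delta_\cH$ is an equivalence if and only if $\delta_{\cH'}$ is. Since $T$ is motivically equivalent to $S^1\wedge\Gm^{\wedge1}$, the map $\delta_T$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The stable equivalences in (1) and (3) are part of Proposition~\ref{pr:stable}. By the same proposition, the spectra $E(\cG\wedge\Gm^{\wedge j})$, $j\ge0$, form an $\Omega_{\Gm}$-spectrum of $\A^1$-local $S^1$-spectra, stably equivalent to $\Sigma^\infty_{\Gm}\Sigma^\infty_{S^1}\cG$. Hence
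\[
E(\cG)\simeq\Omega^\infty_{\Gm}\Sigma^\infty_{\Gm}\Sigma^\infty_{S^1}\cG,\qquad
Q(\cG):=\Omega^\infty_{S^1}E(\cG)\simeq\Omega^\infty_{\PP^1}\Sigma^\infty_{\PP^1}\cG.
\]
This gives the isomorphism in (2) and the morphism $\eta_\cG\colon C^*\Fr(\cG)_f\to Q(\cG)$ of (4).

By Lemma~\ref{lm:add}(1) and Segal's theorem \cite{S,BF}, $\eta_\cG$ is a group completion on stalks. So it is an equivalence exactly when the stalks of $\pi_0C^*\Fr(\cG)$ are groups. By Proposition~\ref{pr:group}, this happens exactly when $\cG$ is indecomposable. In that case $C^*\Fr(\cG)_f$ is $\A^1$-invariant, hence motivically fibrant.

Let $\cH$ be $S^1$, $\Gm^{\wedge1}$ or $T$. Then $\underline{\mathrm{Hom}}(\cH,S^0)=*$, because $S^1$ is connected and $\Gm$ and $\A^1$ are geometrically connected. So $\cF\wedge\cH$ is indecomposable for every space $\cF$. Consider the homotopy commutative square
\[
\begin{CD}
C^*\Fr(\cF)_f @>>> \Omega_\cH\, C^*\Fr(\cF\wedge\cH)_f\\
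@V{\eta_\cF}VV @VV{\Omega_\cH\eta_{\cF\wedge\cH}}V\\
Q(\cF) @>{\delta_\cH}>> \Omega_\cH\, Q(\cF\wedge\cH).
\end{CD}
\]
The bottom and right arrows are equivalences. Thus the top arrow is an equivalence if and only if $\cF$ is indecomposable.

Every term of the three spectra has the form $C^*\Fr(\cF)_f$. Here $\cF=\cG$ in degree zero, and $\cF$ is indecomposable in every other degree. The adjoint structure maps are the top arrows of such squares. For $\MP(\cG)_f$ they are followed by $\Omega_T\to\Omega_{\PP^1}$, which is an equivalence on motivically fibrant spaces. All assertions about fibrancy follow.
\end{proof}

\begin{corollary}
The functor $C^*\Fr$ takes motivic equivalences between indecomposable spaces to local equivalences. For every monomorphism $\cF\to\cG$, the map $\Mfr(\cG/\!/\cF)\to\Mfr(\cG/\cF)$ is a local equivalence in each positive degree.
\end{corollary}

\begin{proof}
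On indecomposable spaces $C^*\Fr$ is locally equivalent to $Q$. Apply Proposition~\ref{pr:stable}.
\end{proof}

\section{Appendix. The internal Hom formula}

Here we prove Theorem~\ref{th:big}. A section of $\bFr_n(\PP^{\wedge1})$ is trivial on the divisors $x_i=\infty$, but it need not be trivial near them. Its support can contain whole projective lines. We show that these lines split off.

\begin{lemma}\label{lm:lines}
Let $P\in\Sm_k$. Let $V$ be an \'etale neighbourhood of a closed subset $Z\subset\PP^1\times P$, and suppose $Z=Z(\varphi)$ for some $\varphi\in\cO(V)^n$. Put $Z_1=\{p\in P\mid\PP^1_p\subset Z\}$. Then $Z_1$ is closed, and $\PP^1\times Z_1$ is open in $Z$.
\end{lemma}

\begin{proof}
The set $Z_1$ is closed because $\PP^1\times P\to P$ is an open map. Give $Z$ the scheme structure defined by $\varphi$. Let $p\in Z_1$, and let $(R,\mathfrak m)$ be the completed local ring of $P$ at $p$. The schemes $\PP^1_{R/\mathfrak m^r}$ lift compatibly to $V$. On each of them $\varphi$ is a tuple of constants in $R/\mathfrak m^r$. In the limit we get $\hat\varphi\in R^n$.

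The closed subschemes $Z\times_P\Spec R$ and $\PP^1\times Z(\hat\varphi)$ of $\PP^1_R$ agree modulo every $\mathfrak m^r$, so they are equal. Hence over the generisations of $p$ the set $Z$ is a union of fibres. Thus the closed subset $\PP^1\times Z_1$ of $Z$ is stable under generisation, and so it is open.
\end{proof}

\begin{lemma}\label{lm:retract}
There are morphisms
\[
\iota\colon\Fr(T\wedge K)\to\bFr(\PP^{\wedge1}\wedge K),\qquad
\rho\colon\bFr(\PP^{\wedge1}\wedge K)\to\Fr(T\wedge K),
\]
natural in the finite pointed set $K$, such that $\rho\iota=\mathrm{id}$ and $\rho$ is trivial on $\Fr(\PP^{\wedge1}\wedge K)$.
\end{lemma}

\begin{proof}
Put $X=\PP^1\times(K-*)$ and $X_\infty=\infty\times(K-*)$, so that $\cG=\PP^{\wedge1}\wedge K$ is $X/X_\infty$. Let $n\ge1$. Write $W=(\PP^1)^n_S=\PP^1\times P$, where the factor $\PP^1$ has coordinate $x_1$.

A map from a connected smooth scheme to $X$ lands in $X_\infty$ as soon as it does so on a non-empty \'etale scheme over the source. So on the small Nisnevich site of $W$ we have $X_+\cong(X_\infty)_+\vee\cG$. By Voevodsky's lemma, a section $c$ of $\cG\wedge T^n$ over $W$ is therefore given by a tuple $(Z,V,\varphi,g)$. Here $Z\subset W$ is closed, $V$ is an \'etale neighbourhood of $Z$, $Z=Z(\varphi)$, and $g\colon V\to X$. The tuple is unique up to shrinking $V$ and discarding components of $Z$ near which $g$ lands in $X_\infty$.

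Let $c\in\bFr_n(S,\cG)$, and let $Z_1$ be as in Lemma~\ref{lm:lines}. The degree of $g$ on $\PP^1_p$ is a locally constant function of $p\in Z_1$. Let $Z_0\subset Z_1$ be the set where it is positive. Then $\PP^1\times Z_0$ is open and closed in $Z$, and none of its components can be discarded. Since $c$ is trivial on each divisor $x_i=\infty$, the map $g$ takes $Z\cap\{x_i=\infty\}$ into $X_\infty$. So $Z_0$ misses the divisors $x_i=\infty$ for $i\ge2$. Being closed in $P$ and contained in $\A^{n-1}_S$, it is finite over $S$.

Remove $Z-(\PP^1\times Z_0)$ from $V$ and restrict to $x_1=0$. This gives an \'etale neighbourhood of $Z_0$ in $P$. Take $(\varphi_2,\dots,\varphi_n)$ as the framing. Take $\varphi_1$ and the projection of $g$ to $K-*$ as the map to $\A^1\times(K-*)$. We obtain an element $\rho(c)\in\Fr_{n-1}(S,T\wedge K)$. The set $Z_0$ is defined fibrewise, so $\rho$ is natural in $S$. It is also natural in $K$ and commutes with $\sigma$. If $c\in\Fr_n(S,\cG)$, then $c$ is trivial outside a set finite over $S$, and so $Z_0=\emptyset$.

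An element of $\Fr_{n-1}(S,T\wedge K)$ is a map $S_+\wedge\PP^{\wedge(n-1)}\to K\wedge T^n$. Define $\iota$ by smashing it with the identity of $\PP^{\wedge1}$, placed as the first factor of $\PP^{\wedge n}$. For the resulting section $Z=\PP^1\times Z_0$, and $g$ is given by $x_1$. Hence $\rho\iota=\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:big}]
Recall that $\bMfr(T)=\Mfr(T)$. Let $j\colon\Mfr(\PP^{\wedge1})\to\bMfr(\PP^{\wedge1})$ be the inclusion. Let $u\colon\bMfr(\PP^{\wedge1})\to\Mfr(T)$ be induced by the motivic equivalence $\PP^{\wedge1}\to T$. Lemma~\ref{lm:retract} gives morphisms in $\SH_{S^1}(k)$
\[
\Mfr(\PP^{\wedge1})\vee\Mfr(T)\xrightarrow{(j,\iota)}\bMfr(\PP^{\wedge1})\xrightarrow{(u,\rho)}\Mfr(T)\vee\Mfr(T).
\]
We have $\rho j=0$ and $\rho\iota=\mathrm{id}$, and $uj$ is an isomorphism by Theorem~\ref{th:cone}. So the composite is an isomorphism, which gives the direct summand.

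Consider the additive functor
\[
h(-)=\varinjlim_{k'}\,\bigl[\Sigma^\infty_{S^1}(T\wedge(\Spec k')_+),-\bigr]
\]
on $\SH_{S^1}(k)$, where $k'$ runs over the finite extensions of $k$ in $\bar k$. By Morel's theorem \cite{Mo}, the endomorphism ring of the sphere spectrum over $k'$ is $\mathrm{GW}(k')$. So Theorem~\ref{th:main}(2) gives $h(\Mfr(T))=\mathrm{GW}(\bar k)=\mathbb Z$. On the other hand, $h(\bMfr(\PP^{\wedge1}))$ contains $\mathbb Z^2$. The two spectra are therefore not isomorphic.
\end{proof}

\end{document}
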